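\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,bbm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbbm{1}}
\DeclareMathOperator{\supp}{supp}

\title{Normed amenability, trees and continuous bounded \\ cohomology over non-Archimedean fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\K$ be a complete non-Archimedean valued field. Fournier-Facio proved that a discrete group is normed $\K$-amenable if and only if its bounded cohomology with dual coefficients vanishes, and asked whether this holds for totally disconnected locally compact groups. We prove the vanishing for all such groups, and the converse for all $\sigma$-compact ones. In contrast with the discrete and the real case, degree $1$ does not detect amenability, while degrees $1$ and $2$ together do.

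We then go one dimension higher. Among groups with a $\K$-valued Haar integral, second bounded cohomology vanishes for all Banach coefficients exactly when the group acts on a tree with compact open stabilizers of bounded norm. The proof also gives the Stallings--Swan--Dunwoody Theorem for arbitrary totally disconnected locally compact groups: rational discrete cohomological dimension at most $1$ is equivalent to acting on a tree with compact open stabilizers.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a totally disconnected locally compact (t.d.l.c.) group, and let $\K$ be a complete non-Archimedean valued field. Following Fournier-Facio \cite{FF}, we call $G$ \emph{normed $\K$-amenable} if there is a bounded left-invariant linear map $m : C_b(G, \K) \to \K$ with $m(\one_G) = 1$. The infimum of the norms of these means is denoted by $\|G\|_\K$. Means of norm $1$ were studied earlier by Schikhof \cite{Schik}. For discrete groups, Kuzmenko \cite{Kuz} related means of arbitrary norm to amenability of the group algebra. \\

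Over the reals, a theorem of Johnson and Trauber characterizes amenability by the vanishing of continuous bounded cohomology with dual coefficients \cite{Johnson}. Its non-Archimedean counterpart is \cite[Theorem 1.4]{FF}: a \emph{discrete} group $G$ is normed $\K$-amenable if and only if $H^n_b(G, E) = 0$ for all $n \geq 1$ and all dual normed $\K[G]$-modules $E$. Vanishing is also proved there for compact groups. For general groups both implications are left open \cite[Questions 7.6 and 7.10]{FF}. Our first theorem addresses these questions. We need two definitions to state it.

\begin{definition}
A compact group is \emph{$\K$-free} if the index of each of its open subgroups has absolute value $1$ in $\K$. The group $G$ is \emph{locally $\K$-free} if it has a $\K$-free compact open subgroup.
\end{definition}

Discrete groups are locally $\K$-free, and so are all groups when the residue field of $\K$ has characteristic $0$. For $\K = \mathbb{Q}_p$ the condition is equivalent to the existence of a $p$-adic Haar integral \cite[Section 2]{FF}.

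\begin{definition}
The group $G$ is \emph{locally elliptic} if every finite subset lies in a compact subgroup. Equivalently, $G$ is a directed union of compact open subgroups (see \cite[Definition 1.5]{FF}).
\end{definition}

\begin{theorem}
\label{main}
Let $G$ be a t.d.l.c. group.
\begin{enumerate}
\item If $G$ is normed $\K$-amenable, then $H^n_{cb}(G, E) = 0$ for all $n \geq 1$ and all dual normed $\K[G]$-modules $E$.
\item Suppose that $H^1_{cb}(G, E) = 0$ for all dual normed $\K[G]$-modules $E$. Then $G$ is locally elliptic. It is normed $\K$-amenable as soon as one of the following holds:
\begin{enumerate}
\item $G$ is locally $\K$-free;
\item $G$ is $\sigma$-compact, and $H^2_{cb}(G, E) = 0$ for all dual normed $\K[G]$-modules $E$;
\item for some compact open subgroup $V$, we have $H^1_{cb}(V, E) = 0$ for all dual normed $\K[V]$-modules $E$.
\end{enumerate}
\end{enumerate}
In particular, a $\sigma$-compact group is normed $\K$-amenable if and only if its continuous bounded cohomology with dual coefficients vanishes in all positive degrees, if and only if it vanishes in degrees $1$ and $2$.
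\end{theorem}

Items 1 and 2(c) give a cohomological characterization that is valid for every t.d.l.c. group. The converse as phrased in \cite{FF}, in terms of the cohomology of $G$ alone, remains open for groups that are neither $\sigma$-compact nor locally $\K$-free (Question \ref{q}).

For discrete groups, amenability is detected by one class in degree $1$, the Johnson class. The appearance of degree $2$ above is unavoidable:

\begin{theorem}
\label{main ex}
Let $\K$ be spherically complete, with residue field of characteristic $p > 0$. There is a second countable t.d.l.c. group $G$ that is not normed $\K$-amenable, although $H^1_{cb}(G, E) = 0$ for all dual normed $\K[G]$-modules $E$.
\end{theorem}

We also show that continuous and left uniformly continuous bounded cohomology are not isomorphic (Proposition \ref{luc}), which settles the second half of \cite[Question 7.6]{FF}. \\

Normed amenable groups may be regarded as the groups of dimension $0$ in this theory. Our next result identifies those of dimension $1$, with respect to all Banach coefficients. For a compact group $V$, by \cite[Theorem 3.16]{FF},
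\begin{equation}
\label{norm}
\|V\|_\K = \sup \{ \, |[V : W]|_\K^{-1} \mid W \leq V \text{ open} \, \} \in [1, \infty],
\end{equation}
and we will only use this formula.

\begin{theorem}
\label{main tree}
If $H^2_{cb}(G, E) = 0$ for all Banach $\K[G]$-modules $E$, then $G$ acts on a tree with compact open stabilizers. Moreover, for $G$ locally $\K$-free the following are equivalent:
\begin{enumerate}
\item $H^2_{cb}(G, E) = 0$ for all Banach $\K[G]$-modules $E$.
\item $H^n_{cb}(G, E) = 0$ for all $n \geq 2$ and all Banach $\K[G]$-modules $E$.
\item $G$ acts on a tree with compact open vertex stabilizers $G_v$, and $\kappa := \sup_v \|G_v\|_\K < \infty$.
\end{enumerate}
In this case, $\kappa$ is the least constant such that every continuous bounded $2$-cocycle $z$, with values in any Banach $\K[G]$-module, has a primitive of norm at most $\kappa \|z\|_\infty$.
\end{theorem}

For example, for discrete groups and $\K = \mathbb{Q}_p$, these are the fundamental groups of graphs of finite groups with a uniform bound on the order of the Sylow $p$-subgroups. Local $\K$-freeness cannot be dropped from the equivalence (Example \ref{Zp}). \\

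The model for Theorem \ref{main tree} is the work of Stallings \cite{Stallings}, Swan \cite{Swan} and Dunwoody \cite{Dun} on discrete groups of cohomological dimension $1$. For t.d.l.c. groups, the corresponding invariant is the rational discrete cohomological dimension $\operatorname{cd}_\mathbb{Q}$ of Castellano and Weigel \cite{CW}. A group with $\operatorname{cd}_\mathbb{Q}(G) \leq 1$ is known to act on a tree with compact open stabilizers if it is compactly presented \cite{Cas}. The same is known if it is compactly generated and its compact open subgroups have bounded Haar measure \cite{CMW}. Our argument needs no finiteness assumption.

\begin{theorem}
\label{main SSD}
A t.d.l.c. group $G$ satisfies $\operatorname{cd}_\mathbb{Q}(G) \leq 1$ if and only if it acts on a tree with compact open stabilizers. In this case every compactly generated closed subgroup of $G$ is compactly presented.
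\end{theorem}

The last sentence answers \cite[Question D]{CMW}. \\

Several of our tools are classical. The vanishing proof combines averaging over a compact subgroup with the usual contraction by a mean \cite{Frig, Monod}, which is also the method of \cite[Theorem 7.4]{FF}. Local ellipticity comes from an ultrametric version of the flows of Block and Weinberger \cite{BW}. The idea of turning a cocycle into cuts of a graph is Dunwoody's \cite{Dun}, and we rely on the structure trees of Dicks and Dunwoody \cite{DD}. For discrete groups, our tree criterion (Theorem \ref{criterion}) follows from their Almost Stability Theorem. The transfinite filtration in its proof is modelled on those of Kaplansky \cite{Kap} and Swan \cite{Swan}. \\

\textbf{Outline.} Section \ref{s:prelim} collects preliminaries on cochains and integration. Theorem \ref{main} is proved in Section \ref{s:amen}, and Section \ref{s:ex} contains the counterexamples. Section \ref{s:trees} does not depend on the previous ones, and proves the tree criterion and Theorem \ref{main SSD}. We deduce Theorem \ref{main tree} in Section \ref{s:two}.

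\section{Preliminaries}
\label{s:prelim}

\textbf{Notations and conventions.} Throughout, $G$ is a t.d.l.c. group and $\K$ is a complete non-Archimedean valued field, possibly trivially valued. We write $|\cdot|$ for its absolute value and set $0^{-1} = \infty$. All norms are ultrametric. For a set $S$, the spaces $\K[S] \subseteq c_0(S) \subseteq \ell^\infty(S)$ of finitely supported functions, functions vanishing at infinity and bounded functions carry the supremum norm. We identify a point of $S$ with its characteristic function. Actions on trees are without inversions, unless stated otherwise.

\subsection{Modules and cochains}

A \emph{normed $\K[G]$-module} is a normed space with an action of $G$ by linear isometries, not assumed to be continuous. It is \emph{dual} if it is the topological dual of a normed $\K[G]$-module, with the operator norm. Dual modules are Banach. The annihilator of a submodule of $F$ is a dual module, being the dual of a quotient of $F$. The space of bounded sequences in a product $\prod_n F_n^*$ is also dual, with predual $\bigoplus_n F_n$. \\

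The groups $H^\bullet_{cb}(G, E)$ are the cohomology of the complex of continuous bounded equivariant maps $G^{\bullet + 1} \to E$, with the homogeneous coboundary $\delta$. These maps take values in the closed submodule $E_c$ of vectors with continuous orbit map. The complex is therefore isometrically isomorphic to the bar complex $C_b(G^\bullet, E_c)$, in which
$$\delta e(g) = ge - e, \qquad \delta b(g, h) = g\,b(h) - b(gh) + b(g).$$
A continuous map $b : G \to E$ with $b(gh) = b(g) + g\,b(h)$ automatically takes values in $E_c$. If it equals $\delta e$ for some $e \in E$, then $e \in E_c$.

\subsection{Integration}

Let $W$ be an open subgroup of a compact group $V$. By (\ref{norm}),
\begin{equation}
\label{index}
\|V\|_\K = |[V : W]|^{-1} \, \|W\|_\K.
\end{equation}
In particular, open subgroups of $\K$-free groups are $\K$-free. If $\|V\|_\K < \infty$, then the supremum in (\ref{norm}) is attained, since the numbers $|n|^{-1}$ form a discrete set. So in this case $V$ has a $\K$-free open subgroup. \\

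Let $U$ be a $\K$-free compact group and $E$ a Banach space. A locally constant map $f : U \to E$ factors through $U/W$ for some open normal subgroup $W$, and we let $\int_U f$ be its average over $U/W$. Then $\| \int_U f \| \leq \|f\|_\infty$. Locally constant maps are uniformly dense, so the integral extends to all continuous maps. It is translation invariant, fixes constants and commutes with bounded linear maps.

\begin{lemma}
\label{average}
Let $U \leq G$ be a $\K$-free compact open subgroup and $E$ a Banach $\K[G]$-module. Let $f$ be a homogeneous continuous bounded $n$-cocycle with values in $E$, where $n \geq 1$. Then $f = f' + \delta h$, where the cocycle $f'$ factors through $(G/U)^{n+1}$ and $\|f'\|_\infty, \|h\|_\infty \leq \|f\|_\infty$.
\end{lemma}

\begin{proof}
Define
\begin{align*}
f'(g_0, \ldots, g_n) &:= \int_{U^{n+1}} f(g_0 u_0, \ldots, g_n u_n) \, du, \\
h(g_0, \ldots, g_{n-1}) &:= \sum_{i=0}^{n-1} (-1)^i \int_{U^{i+1}} f(g_0 u_0, \ldots, g_i u_i, g_i, \ldots, g_{n-1}) \, du.
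\end{align*}
Both maps are equivariant and bounded by $\|f\|_\infty$, and they are continuous because $U$ is compact. For fixed $u \in U^{n+1}$, evaluate $f$ on the boundary of the prism between $(g_0 u_0, \ldots, g_n u_n)$ and $(g_0, \ldots, g_n)$. The result is $0$, since $f$ is a cocycle. Integrating over $u$ gives $f - f' = \delta h$.
\end{proof}

\section{Characterization of normed $\K$-amenability}
\label{s:amen}

In this section we prove Theorem \ref{main}. In both directions, the point is to find a $\K$-free compact open subgroup.

\subsection{Vanishing}

\begin{lemma}
\label{amen free}
A normed $\K$-amenable group is locally $\K$-free.
\end{lemma}

\begin{proof}
Let $m$ be an invariant mean, let $W \leq V$ be compact open subgroups, and let $R$ be a set of representatives for $V \backslash G$. The group $G$ is partitioned by $[V : W]$ left translates of the clopen set $WR$. So $1 = [V : W] \, m(\one_{WR})$, and $\|V\|_\K \leq \|m\| < \infty$.
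\end{proof}

\begin{proof}[Proof of Item 1 of Theorem \ref{main}]
Let $E = F^*$, and let $U$ be a $\K$-free compact open subgroup. Put $X := G/U$. By Lemma \ref{average}, it suffices to find a primitive for a bounded equivariant cocycle $f : X^{n+1} \to E$. An invariant mean $m$ restricts to $\ell^\infty(X)$, so we may define
$$h(x_1, \ldots, x_n)(\varphi) := m \big( x \mapsto f(x, x_1, \ldots, x_n)(\varphi) \big), \qquad \varphi \in F.$$
Then $\|h\|_\infty \leq \|m\| \, \|f\|_\infty$, and $h$ is equivariant by invariance of $m$. As a map on $G^n$ it is locally constant. Applying $m$ in the variable $x$ to the identity $\delta f(x, x_0, \ldots, x_n)(\varphi) = 0$ gives $f = \delta h$.
\end{proof}

\subsection{Degree $1$}

\begin{proposition}
\label{deg1}
Suppose that $H^1_{cb}(G, E) = 0$ for all dual modules $E$. Then $G$ is locally elliptic. If $G$ is locally $\K$-free, then it is normed $\K$-amenable.
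\end{proposition}

\begin{proof}
Let $U$ be a compact open subgroup, $X := G/U$ and $x_0 := U \in X$. Let $E \subseteq \ell^\infty(X)^*$ be the annihilator of the constants. The cocycle $g \mapsto \operatorname{ev}_{gx_0} - \operatorname{ev}_{x_0} \in E$ is bounded and locally constant, so it equals $\delta e$ for some $e \in E$. Then $m := \operatorname{ev}_{x_0} - e$ is a bounded invariant functional on $\ell^\infty(X)$ with $m(\one_X) = 1$. If $U$ is $\K$-free, then
$$f \mapsto m \Big( gU \mapsto \int_U f(gu) \, du \Big)$$
is a bounded invariant mean on $C_b(G, \K)$. \\

Now let $S \subseteq G$ be finite. Consider the locally finite graph on $X$ with an edge from $x$ to $sx$ for each $(s, x) \in S \times X$. Suppose that all its components are infinite.

We choose a ray starting at each vertex, in such a way that every vertex lies on finitely many rays. To do so, fix a component, and let $B_k$ be the ball of radius $k$ about a base point, with $B_{-1} := \emptyset$. Given $x$, take the largest $k$ such that $x$ lies in an infinite component of the complement of $B_k$, and choose the ray from $x$ inside that component. The complement of each ball has finitely many components, so only finitely many of the rays meet a given ball.

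Let $f_s(x) \in \mathbb{Z}$ be the number of rays traversing the edge $(s, x)$, counted with signs. The net flow out of each vertex is $1$, that is,
$$\one_X = \sum_{s \in S} (f_s - s \cdot f_s).$$
Integer-valued functions are bounded in $\K$, so $m(\one_X) = 0$, a contradiction. Thus $\langle S \rangle$ has a finite orbit in $X$, and hence compact closure.
\end{proof}

\subsection{Degree $2$}

The next result is the main step. We take cocycles on larger and larger compact subgroups, which oscillate at finer and finer scales, and assemble their coboundaries into a single continuous $2$-cocycle.

\begin{proposition}
\label{deg2}
Let $G$ be $\sigma$-compact, with $H^1_{cb}(G, E) = 0$ for all dual modules $E$. Suppose that $G$ is compact, or that $H^2_{cb}(G, E) = 0$ for all dual modules $E$. Then $G$ is locally $\K$-free.
\end{proposition}

\begin{proof}
By Proposition \ref{deg1}, $G$ is the union of compact open subgroups $V_1 \leq V_2 \leq \cdots$. If $G$ is compact, we take $V_n = G$ for all $n$. Suppose that $G$ is not locally $\K$-free, so that $\|V_1\|_\K = \infty$. Choose open subgroups $W_n \leq V_1$, normal in $V_n$, with $|[V_1 : W_n]| \to 0$. In characteristic $p$, the residue characteristic, this means that these indices are eventually divisible by $p$, and in all cases we arrange that $p^n$ divides $[V_1 : W_n]$. For any open $W \leq V_1$, the index $[V_1 : W_n]$ divides $[V_1 : W] \cdot [W : W \cap W_n]$. Therefore
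\begin{equation}
\label{orbits}
|[W : W \cap W_n]| \to 0.
\end{equation}

Let $M_n \subseteq \ell^\infty(G/W_n)$ consist of the functions whose sum over each fibre of $G/W_n \to G/V_n$ is zero. The fibres are finite, so $M_n$ is the annihilator of a submodule of $\K[G/W_n]$, and is a dual module. So is the module $M$ of bounded sequences in $\prod_n M_n$. Let $o_n \in G/W_n$ be the base point, and define locally constant maps
$$z_n : G \to M_n, \qquad z_n(g) := \begin{cases} g o_n - o_n & \text{if } g \in V_n, \\ 0 & \text{otherwise.} \end{cases}$$
On $V_k \times V_k$, the coboundary $\delta z_n$ vanishes for all $n \geq k$. So $\omega := (\delta z_n)_n$ is a locally constant $2$-cocycle of norm at most $1$, with values in $M_c$. By hypothesis, $\omega = \delta \beta$ for a continuous bounded map $\beta = (\beta_n)_n : G \to M_c$. If $G$ is compact, then $\omega = 0$ and we take $\beta = 0$. Note that $\beta(1) = \omega(1, 1) = 0$. \\

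The maps $c_n := z_n - \beta_n$ are uniformly bounded continuous $1$-cocycles, so $c_n = \delta e_n$ with $e_n \in M_n$. We claim that the $e_n$ can be chosen uniformly bounded. This is clear if $\K$ is trivially valued. Otherwise, let $r_n$ be the infimum of the norms of the primitives of $c_n$, and suppose that $(r_n)$ is unbounded. Then there are scalars $\lambda_n \to 0$ such that $|\lambda_n| r_n$ is unbounded. The cocycle $(\lambda_n c_n)_n : G \to M$ is bounded, and it is continuous, being the uniform limit of its finite truncations. It therefore has a primitive $e \in M$. This gives $|\lambda_n| r_n \leq \|e\|$ for all $n$, a contradiction. \\

Put $\mu_n := o_n - e_n \in \ell^\infty(G/W_n)$. These functions are bounded by a common constant $C$, and the sum of $\mu_n$ over $V_n/W_n$ is $1$. By continuity of $\beta$, there is an open subgroup $W \leq V_1$ on which $\|\beta\| \leq 1/2$. For all $w \in W$ and all $n$,
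$$\|w \mu_n - \mu_n\| = \|z_n(w) - c_n(w)\| = \|\beta_n(w)\| \leq 1/2.$$
Every $W$-orbit in $V_n/W_n$ has cardinality $N_n := [W : W \cap W_n]$. The sum of $\mu_n$ over the orbit of $x$ thus differs from $N_n \mu_n(x)$ by at most $1/2$. Summing over the orbits, we find $1 \leq \max \{ C |N_n|, 1/2 \}$ for all $n$. This contradicts (\ref{orbits}).
\end{proof}

\begin{proof}[Proof of Item 2 of Theorem \ref{main}]
Local ellipticity and case (a) are Proposition \ref{deg1}. Cases (b) and (c) reduce to (a) by Proposition \ref{deg2}, applied to $G$ and to $V$ respectively.
\end{proof}

We used $\sigma$-compactness to make the family $(\delta z_n)$ locally finite, and we do not know how to avoid this.

\begin{question}
\label{q}
Let $G$ be a group that is not $\sigma$-compact. If $H^n_{cb}(G, E) = 0$ for all $n \geq 1$ and all dual modules $E$, must $G$ be locally $\K$-free?
\end{question}

\section{Examples}
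\label{s:ex}

\subsection{Degree $1$ does not suffice}

Let $\mathbb{F}$ be an algebraic closure of $\mathbb{F}_p$. Let $V := \operatorname{Hom}(\mathbb{F}, \mathbb{F}_p)$ be the dual of its additive group, which is an infinite metrizable pro-$p$ group of exponent $p$. The discrete group $\mathbb{F}^\times$ acts on $V$ by $(\gamma v)(x) = v(\gamma^{-1} x)$. We show that
$$G := V \rtimes \mathbb{F}^\times$$
satisfies Theorem \ref{main ex}.

\begin{proof}[Proof of Theorem \ref{main ex}]
Since $V$ is infinite, pro-$p$ and open, $G$ is not locally $\K$-free. By Lemma \ref{amen free} it is not normed $\K$-amenable. As an abstract group, $G$ is an extension of locally finite groups, so it is locally finite.

Let $E = F^*$, and let $b : G \to E$ be a continuous bounded cocycle. Write $g * e := ge + b(g)$ for the associated affine isometric action. We claim that for every finite subgroup $Q \leq G$ and every $\varepsilon > 0$, there is $e \in E$ such that
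\begin{equation}
\label{almost}
\|e\| \leq \|b\|_\infty \qquad \text{and} \qquad \|q * e - e\| \leq \varepsilon \quad \text{for all } q \in Q.
\end{equation}
By continuity, there is a finite set $D \subseteq \mathbb{F}$ such that $\|b(v)\| \leq \varepsilon$ for every $v \in V$ that vanishes on $D$. Put $N := Q \cap V$. The additive map
$$\mathbb{F} \to \mathbb{F}_p^{N \times D} : \gamma \mapsto (v(\gamma d))_{v \in N, \, d \in D}$$
has finite target, so its kernel contains some $\gamma \neq 0$. Then $\|b(\gamma^{-1} v \gamma)\| \leq \varepsilon$ for all $v \in N$. In other words, $N$ moves the point $\gamma * 0$ by at most $\varepsilon$. The group $Q/N$ embeds in $\mathbb{F}^\times$, so its order $r$ satisfies $|r| = 1$. If $q_1, \ldots, q_r$ represent the cosets of $N$, then $e := r^{-1} \sum_i (q_i \gamma) * 0$ satisfies (\ref{almost}). \\

Let $\psi = \sum_i (g_i^{-1} \varphi_i - \varphi_i)$ be a finite sum, with $g_i \in G$ and $\varphi_i \in F$. Applying (\ref{almost}) to the subgroup generated by the $g_i$, we get
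$$\Big| e(\psi) + \sum_i b(g_i)(\varphi_i) \Big| \leq \varepsilon \max_i \|\varphi_i\|.$$
As $\varepsilon$ is arbitrary, $|\sum_i b(g_i)(\varphi_i)| \leq \|b\|_\infty \|\psi\|$. So $\psi \mapsto \sum_i b(g_i)(\varphi_i)$ is a well-defined bounded functional on a subspace of $F$. Since $\K$ is spherically complete, the Hahn--Banach Theorem extends it to some $\lambda \in E$. By construction, $b = \delta \lambda$.
\end{proof}

By Theorem \ref{main}, this group has non-zero second continuous bounded cohomology with coefficients in some dual module.

\subsection{Left uniformly continuous cochains}

A cochain $f : G^{n+1} \to E$ is \emph{left uniformly continuous} if $\sup_x \|f(ux) - f(x)\| \to 0$ as $u \to 1$ in $G^{n+1}$. The bounded equivariant cochains with this property compute the groups $H^\bullet_{lucb}(G, E)$ of \cite[Section 7.2]{FF}.

\begin{proposition}
\label{luc}
Let $G = \operatorname{PSL}_2(\mathbb{Q}_\ell)$, for a prime $\ell$. Then $H^n_{lucb}(G, E) = 0$ for all $n \geq 1$ and all normed $\K[G]$-modules $E$, while $H^1_{cb}(G, E) \neq 0$ for some dual module $E$.
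\end{proposition}

\begin{proof}
Let $f$ be equivariant and left uniformly continuous. Fix an index $i$ and $\varepsilon > 0$. Consider the set of $u \in G$ such that
$$\|f(g_0, \ldots, u g_i, \ldots, g_n) - f(g_0, \ldots, g_n)\| \leq \varepsilon \quad \text{for all } g_0, \ldots, g_n.$$
It is a subgroup by the ultrametric inequality, open by uniform continuity, and normal by equivariance. As $G$ is simple and non-discrete, it is all of $G$. Thus $f$ is constant, and the complex of constant cochains is exact in positive degrees. The second claim follows from Proposition \ref{deg1}, because $G$ is not locally elliptic.
\end{proof}

\section{Actions on trees}
\label{s:trees}

Let $V$ be a compact open subgroup of $G$. Put $X := G/V$, $x_0 := V \in X$ and $Y := X \times X$. For an abelian group $A$, let $A[X]$ and $A[Y]$ be the groups of finitely supported $A$-valued functions. Let $\partial : A[Y] \to A[X]$ be induced by $(x, x') \mapsto x' - x$. The goal of this section is the following criterion.

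\begin{theorem}
\label{criterion}
Suppose that there are $0 \neq a \in A$ and a locally constant map $b : G \to A[Y]$ such that, for all $g, h \in G$,
$$b(gh) = b(g) + g\,b(h) \qquad \text{and} \qquad \partial b(g) = a \, (g x_0 - x_0).$$
Then $G$ acts on a tree with compact open stabilizers.
\end{theorem}

We fix $a$ and $b$ until the end of the proof. For a $G$-invariant subset $Y' \subseteq Y$, the set
$$G(Y') := \{ g \in G \mid \supp b(g) \subseteq Y' \}$$
is an open subgroup. We have $G(Y) = G$, and $G(\emptyset) \leq V$ is compact. We will build the tree along a transfinite chain of such subgroups.

\subsection{Structure trees}

The \emph{boundary} of a set of vertices in a graph is the set of edges with exactly one endpoint in it. A \emph{half-tree} is a component of a tree with one edge removed. We use the following theorem, in which the graph need not be locally finite.

\begin{theorem}[Dicks--Dunwoody]
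\label{DD}
Let a group $L$ act on a connected graph $Z$, and let $n \geq 1$. There are a tree $T$ with an action of $L$, possibly with inversions, and an equivariant map $\phi : VZ \to VT$ such that:
\begin{enumerate}
\item The preimages of the half-trees are pairwise distinct non-empty proper subsets of $VZ$, each with at most $n$ boundary edges.
\item Every subset of $VZ$ with at most $n$ boundary edges is a finite Boolean combination of these preimages.
\end{enumerate}
\end{theorem}

The preimages form the invariant nested family of \cite[Theorem II.2.20 and Remark II.2.21(ii)]{DD}; see also \cite[Theorem 2.1]{Hamann}. Only finitely many of its members separate two given vertices, by \cite[Proposition 4.1]{TW}. The tree $T$ is the associated structure tree \cite[Section II.1]{DD}. \\

We also need the standard procedure of blowing up vertices.

\begin{lemma}
\label{blow}
Let a t.d.l.c. group $L$ act on a tree $T$ with compact open edge stabilizers. For each $v$ in a set of representatives of the vertex orbits, let $L_v$ act on a tree $T_v$ with compact open stabilizers. Then $L$ acts with compact open stabilizers on a tree containing each $T_v$ as an $L_v$-invariant subtree, in such a way that $l T_v \cap T_v = \emptyset$ for $l \notin L_v$.
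\end{lemma}

\begin{proof}
Replace the orbit of $v$ by the forest $L \times_{L_v} T_v$. A compact group acting on a tree with open stabilizers has a finite orbit, so it fixes a vertex. Hence we can reattach the two ends of one edge in each orbit of $T$ at vertices fixed by its stabilizer, and extend equivariantly.
\end{proof}

\subsection{Adding finitely many generators}

\begin{proposition}
\label{step}
Let $Y' \subseteq Y$ be $G$-invariant, and let $H := G(Y')$. Let $L \leq G$ be generated by $H$ and a finite set $S$. Then $L$ acts on a tree $T$ with compact open edge stabilizers, such that:
\begin{enumerate}
\item $H$ is the stabilizer of a vertex $v_0$.
\item The stabilizer of every vertex outside $L v_0$ is open and compactly generated.
\item If $Y' = \emptyset$, then all vertex stabilizers are compact.
\end{enumerate}
\end{proposition}

\begin{proof}
If $L = H$, take a single vertex. Otherwise, assume that $S \cap H = \emptyset$. Let $Z$ be the connected graph with vertex set $L/H$ and edges $\{ lH, lsH \}$, for $l \in L$ and $s \in S$. Let $\bar b(g)$ be the restriction of $b(g)$ to $Y \setminus Y'$. Then $\bar b$ is a cocycle whose zero set is $H$. For $y \in Y \setminus Y'$, define
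$$f_y : L/H \to A, \qquad f_y(lH) := b(l)(y).$$
Since $\bar b(l') - \bar b(l) = l \, \bar b(l^{-1} l')$, these functions are well defined and separate the vertices of $Z$. \\

We first construct the tree. The stabilizer $C_s := H \cap sHs^{-1}$ of the pair $(H, sH)$ is open. The cocycle identity shows that it fixes $\bar b(s) \neq 0$. So it preserves a finite non-empty subset of $Y$, and is compact.

The function $f_y$ takes different values at $lH$ and $lsH$ exactly when $l^{-1} y \in \supp \bar b(s)$. For fixed $y'$, the set $\{ l \in L \mid l y' = y \}$ is empty or a left coset of the compact group $L_{y'}$. Hence the number of edges of $Z$ across which $f_y$ changes value is at most
$$n := \sum_{s \in S} \ \sum_{y' \in \supp \bar b(s)} [L_{y'} : L_{y'} \cap C_s],$$
which does not depend on $y$. So $f_y$ has finitely many level sets, each with at most $n$ boundary edges. Apply Theorem \ref{DD} with this $n$, to obtain $T$ and $\phi$.

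The stabilizer of an oriented edge of $T$ is the stabilizer of a subset of $VZ$ with finite non-empty boundary. It preserves this boundary. As $Z$ is connected, it also contains the pointwise stabilizer of the endpoints of the boundary edges. It is therefore compact and open, and all vertex stabilizers are open. Subdivide $T$ to remove inversions. By Theorem \ref{DD}, every half-tree meets $\phi(VZ)$, and for each $y \in Y \setminus Y'$ there is a finite set $F(y)$ of edges of $T$ such that
\begin{equation}
\label{Fy}
f_y(z) = f_y(z') \quad \text{whenever the geodesic } [\phi(z), \phi(z')] \text{ contains no edge of } F(y).
\end{equation}

1. By (\ref{Fy}) the map $\phi$ is injective, so $v_0 := \phi(H)$ has stabilizer $H$. \\

2. Let $v \notin L v_0 = \phi(VZ)$. Define a graph $Z_v$ whose vertices are the edges of $T$ at $v$. Two of them are adjacent if they are consecutive on $[\phi(z), \phi(z')]$, for some edge $\{ z, z' \}$ of $Z$. Every component of $T \setminus \{ v \}$ meets $\phi(VZ)$, and $Z$ is connected, so $Z_v$ is connected. There are finitely many $L$-orbits of pairs formed by an edge of $Z$ and a vertex on the corresponding geodesic. So $L_v$ acts on $Z_v$ with finitely many orbits of edges, and with compact open vertex stabilizers. It follows that $L_v$ is compactly generated. \\

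3. Let $Y' = \emptyset$. Let $Y_L$ be the union of the finitely many $L$-orbits that meet $\bigcup_{s \in S} \supp b(s)$. It contains $\supp b(l)$ for all $l \in L$.

We arrange that $F(ly) = l F(y)$ for all $l \in L$ and $y \in Y_L$. For a representative $y$ of each orbit, replace $F(y)$ by the union of its translates under the compact group $L_y$, which is still finite. Then translate by $L$. This preserves (\ref{Fy}), because $f_{ly}(lz) - f_y(z)$ does not depend on $z$. Edge stabilizers are compact and the groups $L_y$ are open, so each edge of $T$ now lies in $F(y)$ for only finitely many $y \in Y_L$.

Let $v$ be a vertex, and let $P := [v_0, v]$. The set $Y_P$ of those $y \in Y_L$ for which $F(y)$ contains an edge of $P$ is finite. For $g \in L_v$ we have $[v_0, g v_0] \subseteq P \cup gP$, so (\ref{Fy}) gives
$$\supp b(g) \subseteq Y_P \cup g Y_P.$$
Let $D \subseteq X$ be the finite set consisting of $x_0$ and of both coordinates of all elements of $Y_P$. Suppose that $L_v$ is not compact. Then there is $g \in L_v$ with $gD \cap D = \emptyset$. Each pair in $\supp b(g)$ has both coordinates in $D$, or neither. So the sum of $\partial b(g)$ over $D$ is $0$. But $\partial b(g) = a(g x_0 - x_0)$ has sum $-a$ over $D$, a contradiction.
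\end{proof}

Every compactly generated subgroup of $G$ lies in one generated by $G(\emptyset)$ and a finite set. So Item 3 shows:
\begin{equation}
\label{cg}
\begin{gathered}
\text{every compactly generated open subgroup of } G \\
\text{acts on a tree with compact open stabilizers.}
\end{gathered}
\end{equation}

\subsection{Proof of Theorem \ref{criterion}}

For a $G$-orbit $O \subseteq Y$, the set $D_O := \{ g \in G \mid (x_0, g x_0) \in O \}$ is a double coset of $V$, so it is compact. For an invariant set $Y' \subseteq Y$, let $L(Y')$ be the subgroup generated by $V$ and the sets $D_O$ with $O \subseteq Y'$. The two coordinates of a pair in $Y'$ have the same image in $G/L(Y')$. Projecting the identity $\partial b(g) = a(g x_0 - x_0)$ to $A[G/L(Y')]$, we obtain
\begin{equation}
\label{GL}
G(Y') \leq L(Y').
\end{equation}

Call $Y'$ \emph{saturated} if $D_O \subseteq G(Y')$ for every orbit $O \subseteq Y'$. Unions of saturated sets are saturated. Each set $b(D_O)$ is finite, so every orbit lies in a saturated set made of countably many orbits.

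Choose a well-ordered family $(\Sigma_i)$ of such countable saturated sets covering $Y$. List the orbits of $Y$ block by block, where the $i$-th block consists of the orbits in $\Sigma_i \setminus \bigcup_{j < i} \Sigma_j$, in order type at most $\omega$. This gives a well-ordering $(O_\alpha)_{\alpha < \theta}$ of the orbits. For $\alpha \leq \theta$, put
$$Y_\alpha := \bigcup_{\gamma < \alpha} O_\gamma, \qquad G_\alpha := G(Y_\alpha).$$
Then $G_0$ is compact and $G_\theta = G$. Since each $b(g)$ has finite support, $G_\alpha = \bigcup_{\gamma < \alpha} G_\gamma$ for limit $\alpha$.

If $O_\alpha$ is in the $i$-th block, then $Y_{\alpha + 1}$ is the union of the saturated set $\bigcup_{j < i} \Sigma_j \subseteq Y_\alpha$ and finitely many orbits. By (\ref{GL}), the group $L(Y_{\alpha + 1})$ contains $G_{\alpha + 1}$. By saturation it is generated by $G_\alpha$ and a compact set. As $G_\alpha$ is open, it is generated by $G_\alpha$ and a finite set. \\

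We construct an increasing chain of trees $T_\alpha$, with compatible actions of the groups $G_\alpha$ that have compact open stabilizers. We require that, for $\gamma < \alpha$, every vertex of $T_\gamma$ has the same stabilizer in $G_\alpha$ as in $G_\gamma$. Let $T_0$ be a point, and take unions at limit ordinals.

Given $T_\alpha$, apply Proposition \ref{step} with $Y' = Y_\alpha$ and $L = L(Y_{\alpha + 1})$, and restrict the resulting action to $G_{\alpha + 1}$. Edge stabilizers are compact and open, and $v_0$ has stabilizer $G_\alpha$. Every vertex stabilizer is an open subgroup of a conjugate of $G_\alpha$, or of a compactly generated open subgroup of $G$. By induction and by (\ref{cg}), it acts on a tree with compact open stabilizers. Lemma \ref{blow}, with $T_{v_0} := T_\alpha$, now yields $T_{\alpha + 1}$. The tree $T_\theta$ proves the theorem. \qed

\subsection{Rational discrete cohomological dimension}

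A $\mathbb{Q}[G]$-module is \emph{discrete} if all its vectors have open stabilizers. In the category of discrete modules, $\mathbb{Q}[G/V]$ is projective for every compact open subgroup $V$. Moreover, $\operatorname{cd}_\mathbb{Q}(G) \leq 1$ if and only if $\mathbb{Q}$ has a projective resolution of length at most $1$ \cite[Proposition 3.2 and Lemma 3.6]{CW}.

\begin{proof}[Proof of Theorem \ref{main SSD}]
If $G$ acts on a tree with compact open stabilizers, then the chain complex of the tree is such a resolution. Conversely, suppose that $\operatorname{cd}_\mathbb{Q}(G) \leq 1$. By Schanuel's Lemma, the kernel $I$ of the augmentation $\mathbb{Q}[X] \to \mathbb{Q}$ is projective. So the surjection $\partial : \mathbb{Q}[Y] \to I$ has an equivariant linear section $s$. Theorem \ref{criterion} applies to $b(g) := s(g x_0 - x_0)$.

A compactly generated closed subgroup acts on the same tree with compact open stabilizers, and it preserves a subtree on which it has finitely many orbits. It is therefore the fundamental group of a finite graph of profinite groups, and so it is compactly presented \cite[Theorem C]{CMW}.
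\end{proof}

\section{Characterization in degree $2$}
\label{s:two}

We now prove Theorem \ref{main tree}. Given a compact open subgroup $U$, we write $X := G/U$, with base point $x_0$, and $Y := X \times X$. The map $\partial$ extends to a map $c_0(Y) \to c_0(X)$ of norm at most $1$.

\subsection{From vanishing to trees}

Suppose that $H^2_{cb}(G, E) = 0$ for all Banach modules $E$. The kernel $N$ of $\partial : c_0(Y) \to c_0(X)$ is a Banach module with a continuous action. Let $c(g) := (x_0, g x_0) \in c_0(Y)$. Then $\delta c$ is a locally constant $2$-cocycle of norm $1$ with values in $N$. Let $\beta : G \to N$ be any continuous bounded primitive of $\delta c$, and note that $\|\beta\|_\infty \geq 1$. The map $b := c - \beta$ is a continuous cocycle with
$$\partial b(g) = g x_0 - x_0, \qquad \|b\|_\infty \leq \|\beta\|_\infty.$$

Let $A$ be the quotient of the additive group of $\K$ by the open unit ball, and let $a \neq 0$ be the image of $1$. Reducing coefficients gives a homomorphism $c_0(Y) \to A[Y]$ that has open kernel and commutes with $\partial$. The reduction of $b$ thus satisfies the hypotheses of Theorem \ref{criterion}. This proves the first sentence of Theorem \ref{main tree}.

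The next lemma completes the implication $1. \Rightarrow 3.$ It also shows that the constant $\kappa$ cannot be lowered.

\begin{lemma}
If $U$ is $\K$-free, then $\|V\|_\K \leq \|\beta\|_\infty$ for every compact open subgroup $V \leq G$.
\end{lemma}

\begin{proof}
The stabilizers in $V$ of points of $X$ and of $Y$ are open subgroups of conjugates of $U$, so they are $\K$-free. Choose a point $y$ in each $V$-orbit of $Y$, and define
$$w(hy) := \int_{V_y} b(hu)(hy) \, du, \qquad h \in V.$$
This depends only on $hy$. We have $\|w\| \leq \|b\|_\infty$, and $w \in c_0(Y)$ because $b(V)$ is a compact subset of $c_0(Y)$. Integrating the identity $b(hu) = b(g) + g\,b(g^{-1} h u)$ at the point $hy$ gives $b(g) = w - gw$ for all $g \in V$.

It follows that $\mu := x_0 + \partial w \in c_0(X)$ is $V$-invariant. Its sum over $X$ is $1$, and $\|\mu\| \leq \|\beta\|_\infty$. By (\ref{index}), the cardinality of every $V$-orbit in $X$ has absolute value $\|V\|_\K^{-1}$. Summing $\mu$ orbit by orbit, we get $1 \leq \|V\|_\K^{-1} \|\beta\|_\infty$.
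\end{proof}

\subsection{From trees to vanishing}

The implication $2. \Rightarrow 1.$ is trivial. The following proposition therefore concludes the proof of Theorem \ref{main tree}.

\begin{proposition}
Let $G$ act on a tree $T$ with compact open stabilizers, and suppose that $\kappa := \sup_v \|G_v\|_\K < \infty$. Let $E$ be a Banach module and $n \geq 2$. Then every continuous bounded $n$-cocycle $f$ with values in $E$ has a primitive of norm at most $\kappa \|f\|_\infty$.
\end{proposition}

\begin{proof}
Let $U$ be a $\K$-free open subgroup of a vertex stabilizer. Then there is an equivariant map $\phi : X \to VT$. Let $C_k := \K[X^{k+1}]$, with the simplicial boundary $\partial$. For $x \in X$, let $x * {} : C_k \to C_{k+1}$ be the cone that inserts $x$ as first coordinate. Then $\partial(x * \xi) = \xi$ if $\xi$ is a cycle, where in degree $0$ this means that $\xi$ has sum $0$. If $V$ is a vertex or edge stabilizer, let $P_V : C_k \to C_k$ be the average over $V$, which is a finite average on each chain. It commutes with $\partial$ and has norm at most $\|V\|_\K \leq \kappa$. \\

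We first construct an equivariant map $\sigma : X \times X \to C_1$ such that
\begin{equation}
\label{sigma}
\partial \sigma(x, x') = x' - x, \qquad \sigma(x, x') + \sigma(x', x'') = \sigma(x, x''), \qquad \|\sigma\|_\infty \leq \kappa.
\end{equation}
For $v$ in a set of representatives of the vertex orbits, put $\alpha(v) := P_{G_v}(x_0)$. Extend $\alpha$ equivariantly to $VT$. Each $\alpha(v) \in C_0$ has sum $1$ and norm at most $\kappa$.

Orient $T$ invariantly, and let $e$ be a representative of an edge orbit, going from $v$ to $v'$. The chain $\xi := \alpha(v') - \alpha(v)$ is $G_e$-invariant and has sum $0$. Choose a point $x_O$ in each $G_e$-orbit $O \subseteq X$, and put
$$\xi' := \sum_O \#O \cdot \xi(x_O) \, x_O.$$
Then $\xi'$ has sum $0$ and $P_{G_e} \xi' = \xi$. By (\ref{index}), $\|\xi'\| \leq \kappa / \|G_e\|_\K$. So $\tau(e) := P_{G_e}(x_0 * \xi')$ is $G_e$-invariant, has boundary $\xi$, and has norm at most $\kappa$. Extend $\tau$ equivariantly to all edges, and then to geodesics by taking signed sums. By the ultrametric inequality it is still bounded by $\kappa$. Now
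$$\sigma(x, x') := x * \alpha(\phi(x)) + \tau([\phi(x), \phi(x')]) - x' * \alpha(\phi(x'))$$
satisfies (\ref{sigma}). \\

Define equivariant linear maps $D_k : C_k \to C_{k+1}$ on tuples $t = (t_0, \ldots, t_k)$ by
$$D_1 t := t_0 * (t - \sigma(t)), \qquad D_k t := t_0 * (t - D_{k-1} \partial t) \quad \text{for } k \geq 2.$$
By (\ref{sigma}), the chain $t - \sigma(t)$ is a cycle, and the linear extension of $\sigma$ vanishes on $\partial C_2$. By induction, every chain being coned is a cycle. Hence $\partial D_k + D_{k-1} \partial = \operatorname{id}$ for $k \geq 2$, and all $D_k$ have norm at most $\kappa$.

By Lemma \ref{average}, we may assume that $f$ factors through $X^{n+1}$. Extend it linearly to $C_n$. Since $f \circ \partial = 0$, we obtain $f = \delta (f \circ D_{n-1})$. The cochain $f \circ D_{n-1}$ is equivariant, locally constant on $G^n$, and bounded by $\kappa \|f\|_\infty$.
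\end{proof}

We end by showing that the equivalence in Theorem \ref{main tree} can fail for groups that are not locally $\K$-free.

\begin{example}
\label{Zp}
Let $\K$ have residue characteristic $p > 0$, and let $G = \mathbb{Z}_p$. In any action on a tree with open stabilizers, $G$ fixes a vertex. Since $\|G\|_\K = \infty$, condition 3 fails.

On the other hand, let $z$ be a continuous $2$-cocycle of norm $r > 0$ with values in a Banach module $E$. The quotient of the closed ball of radius $r$ in $E_c$ by the one of radius $r/2$ is a discrete $G$-module killed by a power of $p$. The free pro-$p$ group $\mathbb{Z}_p$ has no second cohomology with such coefficients \cite[Chapter I]{Serre}. So there is a locally constant cochain $h$ with $\|h\|_\infty \leq r$ and $\|z - \delta h\|_\infty \leq r/2$. Iterating and summing gives a continuous primitive of $z$. Thus condition 1 holds.
\end{example}

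\end{document}
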